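# Chern classes of Schubert cells and eigenvectors of triangular matrices

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We give a short proof of Huh's theorem that every homogeneous component of the Chern-Schwartz-MacPherson class of a Grassmannian Schubert cell is the class of a reduced and irreducible subvariety. The subvariety is parametrized by eigenvectors of triangular matrices, and its class is found from a Poincaré-Hopf formula by inclusion-exclusion.

## 1. Introduction

A Schubert cell is an affine space, but its position in its closure gives it interesting Chern classes. Let $E=\mathbb C^m$, and let $\underline\alpha=(\alpha_1\geqslant\cdots\geqslant\alpha_d\geqslant0)$ be a partition with $\alpha_1\leqslant m-d$. Denote by $\mathbb S(\underline\alpha)^\circ\subseteq\mathbb S(\underline\alpha)$ the corresponding Schubert cell and variety in $\mathrm{Gr}_d(E)$, of dimension $\alpha_1+\cdots+\alpha_d$. The *Chern-Schwartz-MacPherson class* of the cell has a unique expansion

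$$c_{SM}\big(\mathbb S(\underline\alpha)^\circ\big)=\sum_{\underline\beta\leqslant\underline\alpha}\gamma_{\underline\alpha,\underline\beta}\,\big[\mathbb S(\underline\beta)\big]\in A_*\big(\mathbb S(\underline\alpha)\big).$$

Aluffi and Mihalcea computed these integers and conjectured that none is negative [AM09]. Huh settled the conjecture by proving the following stronger statement [Huh16, Theorem 2]. Our purpose is to give a simpler proof of it.

THEOREM 1 (Huh). *For $0\leqslant k\leqslant\dim\mathbb S(\underline\alpha)$, the $k$-dimensional component of the class satisfies*

$$c_{SM}\big(\mathbb S(\underline\alpha)^\circ\big)_k=\big[Z(\underline\alpha)\big]\in A_k\big(\mathbb S(\underline\alpha)\big)$$

*for some nonempty, reduced and irreducible subvariety $Z(\underline\alpha)\subseteq\mathbb S(\underline\alpha)$ of dimension $k$.*

Our subvariety is explicit. Put $h=\mathrm{diag}(1,2,\ldots,m)$ and $a_i=\alpha_{d+1-i}+i$, and take a general $k$-dimensional space $\Lambda$ of strictly upper triangular matrices. Then $Z(\underline\alpha)$ is the closure of the image of

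$$\Lambda\longrightarrow\mathrm{Gr}_d(E),\qquad\eta\longmapsto\text{the sum of the eigenspaces of $h+\eta$ with eigenvalues }a_1,\ldots,a_d.$$

This map is birational onto $Z(\underline\alpha)$, so $Z(\underline\alpha)$ is rational.

Effective classes on $\mathbb S(\underline\alpha)$ are nonnegative combinations of Schubert classes [FMSS95], so the conjecture follows as in [Huh16].

COROLLARY 2. *Every $\gamma_{\underline\alpha,\underline\beta}$ is nonnegative.*

Huh studies a degeneracy locus of $k+1$ logarithmic vector fields on a resolution with finitely many Borel orbits. He obtains irreducibility from Bertini's theorem and reducedness from Kleiman's theorem, and he handles components in the boundary by analyzing isotropy groups. Aluffi, Mihalcea, Schürmann and Su extended Corollary 2 to every $G/P$ using characteristic cycles of Verma $\mathcal D$-modules [AMSS23]. Their argument yields effective cycles rather than irreducible ones.

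Liu, Sheshmani and Yau, building on Huh's analysis, removed a regularity hypothesis from his criterion in the first version of [LSY26]. A revised version states Theorem 1 for every $G/P$, with a rational representative, so neither of these refinements is claimed as new here. We have seen the statements of that revision but not its proof. The comparison below therefore concerns [Huh16] and the first version of [LSY26], and we claim no priority for any step shared with the revision.

Our proof has two steps. On a smooth projective variety, the top Chern class is the sum of the zeros of a vector field with simple zeros. We show that for the vector field $h$ the same holds in dimension $k$, once each zero is replaced by the locus it sweeps out as $h$ moves in $h+\Lambda$. We then write the indicator function of the cell as an alternating sum of pushforwards from smooth varieties, and all zeros but one cancel.

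This uses only the defining properties of $c_{SM}$ and the zero locus of one section of a vector bundle. Logarithmic tangent bundles, normal crossings, isotropy groups, and the theorems of Bertini and Kleiman are not needed. Irreducibility holds because $\Lambda$ is irreducible, and multiplicity one is checked at a single point.

The idea of representing the class by a dependency locus of vector fields from the Borel subalgebra is Huh's, with a precedent for reductive groups in [Kir06]. Our $Z(\underline\alpha)$ is such a locus, for the special subspace $\mathbb Ch\oplus\Lambda$. The resolution in Section 4 is that of Kempf and Laksov [KL74], also used in [AM09, Huh16]. Inclusion-exclusion over a boundary is the standard mechanism behind the logarithmic formula for $c_{SM}$ [Alu99]. The conjugation in Section 2.3 is familiar from the Grothendieck-Springer resolution [CG97, Section 3.1].

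## 2. Preliminaries

### 2.1

We work over $\mathbb C$, and varieties are reduced and irreducible. For each complete variety $X$ there is a homomorphism $c_{SM}$ from the constructible functions on $X$ to $A_*(X)$, with the following properties [Mac74], [Ful98, Example 19.1.7].

- If $X$ is smooth, then $c_{SM}(\mathbf 1_X)=c(T_X)\cap[X]$.
- For a morphism $f$ of complete varieties, $f_*c_{SM}=c_{SM}f_*$, where $(f_*\mathbf 1_W)(y)=\chi\big(f^{-1}(y)\cap W\big)$.

One writes $c_{SM}(W)$ for $c_{SM}(\mathbf 1_W)$. We also need two basic facts of intersection theory.

(a) If $\Omega\subseteq Y$ is open and $\dim(Y\setminus\Omega)<k$, then the restriction $A_k(Y)\to A_k(\Omega)$ is an isomorphism. Proper pushforward commutes with restriction over an open set [Ful98, Propositions 1.7 and 1.8].

(b) Let $Q$ be a vector bundle of rank $r$ on a smooth variety $X$. If the zero scheme of a section of $Q$ is empty or of pure codimension $r$, then its cycle represents $c_r(Q)\cap[X]$ [Ful98, Proposition 14.1 and Example 14.1.1].

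### 2.2

Let $e_1,\ldots,e_m$ be the standard basis of $E$, and put $F_j=\mathrm{span}(e_1,\ldots,e_j)$. Let $B$ be the group of invertible upper triangular matrices and $U$ its unipotent radical. Their Lie algebras are denoted by $\mathfrak b$ and $\mathfrak n$. With $a_1<\cdots<a_d$ as in the introduction, set

$$p_{\underline\alpha}=\mathrm{span}(e_{a_1},\ldots,e_{a_d}),\qquad\mathbb S(\underline\alpha)^\circ=U\cdot p_{\underline\alpha},\qquad\mathbb S(\underline\alpha)=\big\{V\mid\dim(V\cap F_{a_i})\geqslant i\text{ for all }i\big\}.$$

Thus the cell consists of the $d$-planes having a basis $v_1,\ldots,v_d$ with $v_i\in F_{a_i}\setminus F_{a_i-1}$. The variety $\mathbb S(\underline\alpha)$ is a finite disjoint union of cells, and each cell contains exactly one coordinate subspace [Ful97, Chapter 9].

### 2.3

If $B$ acts on a smooth variety $X$, each $\xi\in\mathfrak b$ defines a vector field

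$$\xi(x)=\frac{d}{dt}\Big|_{t=0}\exp(t\xi)\cdot x.$$

It depends linearly on $\xi$ and is compatible with equivariant morphisms. We write $X^h$ for the set of zeros of $h$. A zero $x$ is *simple* if the derivative $T_xX\to T_xX$ of the vector field is invertible. Simple zeros are isolated.

The zeros of $h$ on a Grassmannian are the coordinate subspaces. They are simple, because in the standard chart centered at $\mathrm{span}(e_j\mid j\in J)$ the vector field is

$$\sum_{i\notin J,\ j\in J}(i-j)\,z_{ij}\frac{\partial}{\partial z_{ij}}.$$

The property of having only simple zeros passes to products and to smooth $B$-stable subvarieties.

For $\eta\in\mathfrak n$, the matrix $h+\eta$ has a unique eigenvector in $e_j+F_{j-1}$ with eigenvalue $j$. Let $u(\eta)\in U$ have these eigenvectors as its columns. Its entries are polynomials in $\eta$, by the recursion $(j-i)u_{ij}=\sum_{i<l\leqslant j}\eta_{il}u_{lj}$, and

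$$h+\eta=u(\eta)\,h\,u(\eta)^{-1},\qquad u(0)=1.\tag{1}$$

Consequently, on any smooth $B$-variety $X$,

$$\text{the zeros of }h+\eta\text{ are the points }u(\eta)\cdot x\text{ with }x\in X^h.\tag{2}$$

## 3. A Poincaré-Hopf formula for Chern classes

### 3.1

Put $M=\mathrm{Gr}_d(E)$, $Y=\mathbb S(\underline\alpha)$ and $Y^h=Y\cap M^h$. Fix $0\leqslant k\leqslant\dim Y$. Choose general elements $\eta_1,\ldots,\eta_k\in\mathfrak n$, and let $\Lambda$ be their span.

DEFINITION 3. Let $\Omega\subseteq Y$ be the open set of points $y$ such that $\eta_1(y),\ldots,\eta_k(y)$ are linearly independent in $T_yM$. For $p\in Y^h$, let $Z_p$ be the closure, with its reduced structure, of the image of

$$\varphi_p:\Lambda\longrightarrow Y,\qquad\eta\longmapsto u(\eta)\cdot p.$$

Set $z(p)=[Z_p]$ if $p\in\Omega$, and $z(p)=0$ otherwise.

THEOREM 4. *Let $X$ be a smooth projective $B$-variety on which all zeros of $h$ are simple, and let $\pi:X\to Y$ be an equivariant morphism. Then*

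$$\pi_*\big(c(T_X)\cap[X]\big)_k=\sum_{x\in X^h}z\big(\pi(x)\big)\in A_k(Y).$$

For $k=0$ this is the Poincaré-Hopf theorem. The generality of $\Lambda$ enters only through the next lemma, so one choice of $\Lambda$ serves for all $X$.

### 3.2

LEMMA 5. *Let $p\in Y^h$, and let $S=U\cdot p$ be its cell.*

(i) *If $\dim S<k$, then $S\cap\Omega=\varnothing$. If $\dim S\geqslant k$, then $p\in\Omega$.*

(ii) *The set $Y\setminus\Omega$ has dimension less than $k$.*

(iii) *If $p\in\Omega$, then $\varphi_p:\Lambda\to Z_p$ is birational and $\dim Z_p=k$.*

*Proof.* If $k=0$, then $\Omega=Y$ and there is nothing to prove. Suppose $k>0$, and put $s=\dim S$. Since $S$ is a $U$-orbit, the evaluation map $\mathfrak n\to T_yM$ has image $T_yS$ for every $y\in S$. If $s<k$, it follows that $S$ misses $\Omega$.

Suppose $s\geqslant k$. The $s\times k$ matrices of rank less than $k$ have codimension $s-k+1$. Hence, for each $y\in S$, the tuples whose values at $y$ are dependent form a closed subset of $\mathfrak n^k$ of codimension $s-k+1>0$. Taking $y=p$ gives (i). Letting $y$ vary gives a closed subset of $S\times\mathfrak n^k$ of dimension $\dim\mathfrak n^k+k-1$. Its fiber $S\setminus\Omega$ over a general tuple has dimension less than $k$. There are finitely many cells, so (ii) follows.

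For (iii), note that $\dim\Lambda=k$ because $p\in\Omega$. If $\varphi_p(\eta)=\varphi_p(\eta')=y\in\Omega$, then $h+\eta$ and $h+\eta'$ both vanish at $y$ by (2). So $\eta-\eta'$ vanishes at $y$, and $\eta=\eta'$. Thus $\varphi_p$ is injective on the open set $\varphi_p^{-1}(\Omega)$, which contains $0$. In characteristic zero this implies that it is birational onto $Z_p$. $\square$

### 3.3

*Proof of Theorem 4.* By Lemma 5(ii) and fact (a), it suffices to prove the formula after restriction to $\Omega$. Put $X'=\pi^{-1}(\Omega)$. If $X'$ is empty, both sides restrict to zero, so assume that it is not.

The vector fields $\eta_1,\ldots,\eta_k$ are independent at every point of $X'$, because their images in $T_M$ are. They span a trivial subbundle of $T_{X'}$. The quotient bundle $Q$ has rank $r=\dim X-k$, and

$$c_r(T_{X'})=c_r(Q).$$

Let $\sigma$ be the section of $Q$ induced by $h$. We compute its zero scheme.

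A point $x'\in X'$ is a zero of $\sigma$ exactly when $h+\eta$ vanishes at $x'$ for some $\eta\in\Lambda$. By (2), this means that $x'=u(\eta)\cdot x$ with $x\in X^h$. The point $x'$ determines $\eta$, by the independence of the $\eta_i(x')$, and therefore also determines $x$. So the zero set of $\sigma$ is the finite disjoint union of the constructible sets

$$W_x=\big\{u(\eta)\cdot x\ \big|\ \eta\in\varphi_{\pi(x)}^{-1}(\Omega)\big\},\qquad x\in X^h.$$

If $\pi(x)\notin\Omega$, then $W_x$ is empty by Lemma 5(i). If $\pi(x)\in\Omega$, then $W_x$ is irreducible and contains $x$. In that case, with the closure taken in $X'$, the dominant maps

$$\varphi_{\pi(x)}^{-1}(\Omega)\longrightarrow\overline{W_x}\xrightarrow{\ \pi\ }Z_{\pi(x)}\cap\Omega\tag{3}$$

are both birational, because their composite is birational by Lemma 5(iii). Hence the $\overline{W_x}$ with $\pi(x)\in\Omega$ are the distinct irreducible components of the zero set, and each has dimension $k$.

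At such a point $x$, the derivative of $\sigma$ is the derivative $T_xX\to T_xX$ of $h$ followed by the projection $T_xX\to Q_x$. It is surjective because $x$ is a simple zero. So the zero scheme is smooth at $x$, and the component $\overline{W_x}$ has multiplicity one. Fact (b) now gives

$$c_r(T_{X'})\cap[X']=\sum_{x\in X^h,\ \pi(x)\in\Omega}\big[\overline{W_x}\big].$$

Pushing forward to $\Omega$ and using the birationality in (3) proves the formula. $\square$

## 4. Inclusion-exclusion on a resolution of a Schubert variety

### 4.1

DEFINITION 6. For $I\subseteq\{1,\ldots,d\}$, put $b_i=a_i-1$ if $i\in I$ and $b_i=a_i$ otherwise, and let

$$X_I=\big\{V_1\subset\cdots\subset V_d\ \big|\ V_i\subseteq F_{b_i}\text{ for all }i\big\}\subseteq\mathrm{Gr}_1(E)\times\cdots\times\mathrm{Gr}_d(E).$$

Write $X=X_\varnothing$ and $X^\circ=X\setminus\bigcup_iX_{\{i\}}$. Let $\pi:X\to\mathbb S(\underline\alpha)$ be the $B$-equivariant map $V_\bullet\mapsto V_d$.

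LEMMA 7.

(i) *Each nonempty $X_I$ is a smooth projective $B$-variety on which all zeros of $h$ are simple.*

(ii) *The map $\pi$ sends $X^\circ$ bijectively onto $\mathbb S(\underline\alpha)^\circ$. The only zero of $h$ in $X^\circ$ is the point over $p_{\underline\alpha}$.*

*Proof.* Since the $a_i$ increase strictly, the $b_i$ increase weakly. So $V_{i-1}\subseteq F_{b_i}$, and choosing $V_i$ amounts to choosing a line in $F_{b_i}/V_{i-1}$, where $V_0=0$. A nonempty $X_I$ is therefore a tower of projective bundles. It is $B$-stable, and (i) follows from Section 2.3.

Given a flag in $X^\circ$, choose $v_i\in V_i\setminus F_{a_i-1}$. The last nonzero coordinate of $v_i$ is in position $a_i$, so $v_1,\ldots,v_i$ is a basis of $V_i$. Hence $V_d\in\mathbb S(\underline\alpha)^\circ$ and $V_i=V_d\cap F_{a_i}$. Conversely, for $V$ in the cell, the spaces $V\cap F_{a_i}$ form a flag in $X^\circ$. They are all coordinate subspaces exactly when $V=p_{\underline\alpha}$. $\square$

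### 4.2

*Proof of Theorem 1.* Since $X_I=\bigcap_{i\in I}X_{\{i\}}$ inside $X$, we have

$$\mathbf 1_{X^\circ}=\sum_I(-1)^{|I|}\,\mathbf 1_{X_I}.$$

By Lemma 7(ii), $\pi_*\mathbf 1_{X^\circ}=\mathbf 1_{\mathbb S(\underline\alpha)^\circ}$. The defining properties of $c_{SM}$, together with Theorem 4 for each nonempty $X_I$, give

$$\begin{aligned}
c_{SM}\big(\mathbb S(\underline\alpha)^\circ\big)_k&=\sum_I(-1)^{|I|}\,\pi_*\big(c(T_{X_I})\cap[X_I]\big)_k\\
&=\sum_I(-1)^{|I|}\sum_{x\in X^h}\mathbf 1_{X_I}(x)\,z\big(\pi(x)\big)\\
&=\sum_{x\in X^h}\mathbf 1_{X^\circ}(x)\,z\big(\pi(x)\big)\ =\ z(p_{\underline\alpha}).
\end{aligned}$$

Since $k\leqslant\dim\mathbb S(\underline\alpha)$, Lemma 5(i) shows that $p_{\underline\alpha}\in\Omega$. Thus $z(p_{\underline\alpha})$ is the class of $Z(\underline\alpha):=Z_{p_{\underline\alpha}}$. This subvariety is nonempty, reduced and irreducible by construction, and it is rational of dimension $k$ by Lemma 5(iii). $\square$

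*Example* 8. Take the cell $\mathbb C^2\subset\mathbb P^2$ and $k=1$, and let $\eta_1$ be the $3\times3$ nilpotent Jordan block. Then $\Omega=\mathbb P^2\setminus\{[e_1]\}$, so Lemma 5 holds for this choice. The eigenvector of $h+t\eta_1$ with eigenvalue $3$ is $(t^2/2,\,t,\,1)$, which traces a conic. This agrees with $c_{SM}(\mathbb P^2)_1-c_{SM}(\mathbb P^1)_1=(3-1)[\mathbb P^1]$.

### 4.3

*Remark* 9. The same proof gives the extension to $G/P$ stated in [LSY26]. Let $G$ be connected and reductive, let $B=TU\subseteq P$ be a Borel subgroup, and choose $h\in\mathrm{Lie}(T)$ on which no root vanishes. The zeros of $h$ on $G/P$ are the $T$-fixed points, one in each $U$-orbit. They are simple because the tangent weights are roots. The orbit $\mathrm{Ad}(U)h\subseteq h+\mathfrak n$ has trivial stabilizer, and it is closed because $U$ is unipotent. So $U\to h+\mathfrak n$ is an isomorphism, which gives (1). Section 3 then applies unchanged to any Schubert variety $Y\subseteq G/P$.

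In Section 4, replace $X$ by the Bott-Samelson variety $P_1\times^B\cdots\times^BP_\ell/B$ of a reduced word for the minimal coset representative defining $Y$. Let $X_I$ be the locus where the factors indexed by $I$ lie in $B$. These are smooth $B$-stable subvarieties of $(G/B)^\ell$, and $X^\circ$ maps isomorphically onto the open cell of $Y$ [Dem74], [BK05, Section 2.2]. Hence Lemma 7 holds, and so does the computation in Section 4.2.
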